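# Solving Reverse Hex is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract**

Reverse Hex, or Rex, is the misère form of Hex. Two players, Black and White, take turns colouring an empty hexagon of a rhombic board. Each player owns two opposite sides of the board, and a player who connects them loses.

S. Reisch proved in 1981 that deciding who wins a position of Hex is PSPACE-complete. V. Gledel and N. Oijid proved the same in 2023 for avoidance games on arbitrary hypergraphs. The complexity of Rex has remained open, and was raised again by J. Hockaday in 2026.

In this paper, we show that deciding who wins a position of Rex is PSPACE-complete. We use the method that F. Koepke developed for Maker-Breaker games of rank 5, in which irregular play is refuted by a pairing assembled from local pieces. Our reduction is from a game on two stacks of bits, which in turn encodes quantified Boolean formulas.

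## 1 Introduction

On a full Hex board, exactly one player has connected their sides [7]. We may therefore let a game of Rex continue until the board is full. White then wins if and only if Black's sides are connected.

A **network** is a bipartite graph whose vertices are **nodes** and **cells**, with two distinguished nodes $s$ and $t$. We require that it is planar with $s$ and $t$ on a common face, and that every cell has at most three neighbours. Beginning with White, the players take turns **claiming** an empty cell in their colour. A path is **Black** if all its cells are Black. White wins if there is a Black path from $s$ to $t$ once all cells are claimed. Otherwise, Black wins. In Section 6, we draw every network we need as a position of Rex.

Our networks have an even number of cells, so Black moves last. Suppose Black splits the cells into **pairs** and answers every move by claiming its partner. Then every pair contains a White cell at the end.

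White can do the same after her first move, with one cell left **unpaired**. If Black claims the unpaired cell, she pretends that he claimed some other empty cell and answers that move. The pretended cell becomes the unpaired one. In this way, every pair contains a Black cell at the end, and the unpaired cell is Black. Both players may rearrange their pairs of empty cells during the game.

**Example.**

> Take nodes $s, U_1, \dots, U_{n+1} = t$. Let the cell $r_j$ be adjacent to $s$ and $U_j$, and let $z_j$ be adjacent to $U_j$ and $U_{j+1}$. Black wins with the pairs $\{r_j, z_j\}$.
>
> If we identify $U_1$ with $s$, then White wins. She claims $r_1$, uses the pairs $\{z_j, r_{j+1}\}$, and leaves $z_n$ unpaired.

Rex is solved on the empty board [3], and pairing arguments for general positions are developed in [4]. The question of PSPACE-completeness is posed in Section 9.2 of [5]. To our knowledge, not even NP-hardness was known. The reduction for Hex [2] relies on threats that force the opponent's reply, which have no direct counterpart in Rex. The reduction for avoidance games [6] is not planar.

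We follow the approach of Koepke [1]. Every gadget has a few local pairings that fit together with those of the other gadgets. A player who leaves regular play is punished by one move and a new pairing. In [1], only Breaker needs this tool, while here both players do. Pairing strategies for avoidance games, and a chain of cells that dictates the order of play, already appear in [6].

## 2 Stack Programs

A **stack program** is a sequence of instructions that act on an **upper** and a **lower** stack of bits:

- UP moves the top bit of the lower stack to the upper stack. DOWN does the reverse.
- OR pops both stacks and pushes the disjunction onto the upper stack.
- AND pops both stacks and pushes the conjunction onto the lower stack.
- COPY pops the upper stack and pushes that bit onto both stacks.
- WHITE and BLACK let the named player choose a stack. A 1 is pushed onto that stack and a 0 onto the other.

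A program starts with empty stacks and never pops an empty stack. It ends with one bit on the upper stack and none on the lower stack. White wins the program if this bit is 1, and Black wins otherwise.

**Lemma 1.**

> Deciding who wins a stack program is PSPACE-hard.

**Proof.** View the two stacks as a row of bits with a cursor between their tops. UP and DOWN move the cursor. So, anywhere in the row, we can duplicate a bit, replace two adjacent bits by their conjunction or disjunction, or let a player insert two complementary bits.

We first exchange two adjacent bits $A, B$. As in the crossovers of constraint logic [9], we use choices for this. Let White insert complementary bits on both sides, and transform the row as follows:

$$\bar c, c, A, B, d, \bar d \;\longrightarrow\; \bar c, X, \bar d \;\longrightarrow\; \bar c \wedge X,\; X \wedge \bar d, \qquad X = (c \wedge A) \vee (A \wedge B) \vee (B \wedge d).$$

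We always have $\bar c \wedge X \le B$ and $X \wedge \bar d \le A$. White obtains equality in both by choosing $c = A \wedge \bar B$ and $d = B \wedge \bar A$.

Deciding the truth of a quantified Boolean formula in conjunctive normal form is PSPACE-hard [8]. By adding clauses $v \vee \bar v$, we may assume that every literal occurs. In the order of quantification, let White insert $v, \bar v$ for each existential variable and let Black do so for each universal one. Then duplicate and exchange bits until the row lists the literals clause by clause, and evaluate the formula.

This evaluation is monotone. The final bit is therefore at most the value of the clauses under the chosen assignment, and White can make it equal. So White wins the program if and only if the formula is true. □

## 3 Constructing the associated network

Given a stack program, we append a last instruction END and build its **associated network** from left to right. Between two instructions, the **open** nodes are drawn as horizontal lines. From top to bottom, they are

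$$s = \sigma_0,\ \alpha_1, \sigma_1,\ \dots,\ \alpha_k, \sigma_k,\quad U,\quad \beta_m, \dots, \beta_1,\quad D,\ s.$$

Here $k$ and $m$ are the heights of the upper and lower stack. The two lines of $s$ are joined on the far left. At the start, $U$ and $D$ are two lines of the same node.

Each instruction adds the cells in its row of Table 1. A cell is followed by its neighbours, and nodes after a semicolon are new. We write $\sigma = \sigma_k$, $\sigma^- = \sigma_{k-1}$, $\alpha = \alpha_k$, $\beta = \beta_m$ and $U_0 = U$.

Popping the upper stack retires $\alpha_k$ and $\sigma_k$, and popping the lower stack retires $\beta_m$. The new nodes $\alpha', \sigma'$ and $\beta'$ belong to the bits that are pushed. PLAIN and PUSH are abbreviations. In them, $\sigma$ and $U$ refer to the state after the preceding cells and pops.

| Instruction | Cells |
|---|---|
| PLAIN | $r(\sigma,U)$, $z(U;U')$ |
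| PUSH | $q(\sigma,\lambda;\sigma')$, $p(\sigma,\sigma';\alpha')$, $r(\sigma',U)$, $z(U;U')$ |
| UP | $r(\sigma,U_0)$, $a(U_0;\lambda,\tau)$, $z(U_0;U_1)$, $b(\tau,U_1;U_2)$, $w(U_2,U_1,\beta)$, PUSH |
| OR | $y(\alpha,U_0;M)$, $r(\sigma^-,M)$, $x(M,U_0;\lambda)$, $a(\lambda,U_0;\tau)$, $z(U_0;U_1)$, $b(\tau,U_1;U_2)$, $w(U_2,U_1,\beta)$, PUSH |
| WHITE | $r(\sigma,U_0)$, $a(U_0;\lambda,\tau)$, $z(U_0;U_1)$, $b(\tau,U_1;U_2)$, $u(U_2,U_1;\beta')$, PUSH, PLAIN |
| DOWN | $e(U_0;M,U_1)$, $u(U_1,U_0;\beta')$, $r(\sigma,M)$, $y(\alpha,M,U_1)$, $z(U_1;U_2)$, PLAIN |
| AND | $r(\sigma,U_0)$, $b(U_0;\tau,U_1)$, $w(U_1,U_0,\beta)$, $z(U_1;U_2)$, $a(\tau,U_2;K)$, $u(U_2;U_3,\beta')$, $e(K,U_3;M)$, $r(\sigma,M)$, $y(\alpha,M,U_3)$, $z(U_3;U_4)$, PLAIN |
| BLACK | $e(U_0;M,U_1)$, $u(U_1,U_0;\beta')$, $r(\sigma,M)$, $x(M,U_1;\lambda)$, $z(U_1;U_2)$, PUSH |
| COPY | $y(\alpha,U_0;M)$, $y'(\alpha,M;M')$, $r(\sigma^-,M')$, $x(M',M;\lambda)$, $e(M,U_0;U_1)$, $u(U_1,U_0;\beta')$, $z(U_1;U_2)$, PUSH |
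| END | $x(D,s;M)$, $r(U_0,M)$, $y'(M,s;\lambda)$, $y(\alpha,U_0;U_1)$, $e(U_1,U_0,\lambda)$, $z(U_1;t)$ |

Table 1: The gadget of each instruction.

**Lemma 2.**

> The construction is planar, with $s$ and $t$ on the outer face.

**Proof.** Draw the cells in the listed order, and end every line after its last cell. In each row of Table 1, the old neighbours of each cell are then consecutive lines.

- If there is one, open the new lines directly above it, in the listed order.
- If there are two, open the new line between them.
- If there are three, the middle one ends at this cell.

No crossing arises, and each instruction leaves the open nodes in the order displayed above. □

We now name the parts of the network.

**The wire.** The nodes $U$, from $D$ to $t$ in order of creation, are the **wire nodes**. The nodes $\sigma_i$, including $s$, are the **supply nodes**. All other nodes are **auxiliary**.

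Consecutive wire nodes are joined by a **stage**. A stage is either a cell $z$ or a **fork**, which is one of $\{b,w\}$, $\{b,u\}$, $\{u,e\}$, $\{u,a,e\}$ and, in END, $\{y,e\}$. A stage is a **cut** if its Black cells do not join its two wire nodes. Thus $\{u,a,e\}$ is a cut if $u$ and at least one of $a,e$ are White. Any other stage is a cut if all its cells are White.

**Blocks.** The cells $r$ are the **rungs**. Rungs and cells $z$ alternate as $r_1, z_1, \dots, r_n, z_n$. The **block** $j$ consists of $r_j$, $z_j$ and up to two **Black switches**, each of which is a set of two cells.

- The block of the rung $r(\sigma',U)$ in PUSH is **simple**, with the switch $(c,o) = (q,p)$.
- The block of the rung adjacent to $M$ in OR, DOWN, AND or BLACK is also simple. Its switch $(c,o)$ is $(y,x)$, $(y,e)$, $(y,e)$ or $(e,x)$, respectively.
- The first block of COPY and the block of END are **double**, with the switches $\{y,e\}$ and $\{y',x\}$.
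- All other blocks are **plain** and have no switch.

A block containing a cell $y$ is a **reading block**. Its **input** is the cell $p$ adjacent to $\alpha$. The **writers** of a PUSH block are the cells $x$ and $a$ adjacent to its node $\lambda$.

**Gaps.** The two cells of a node $\tau$ form a **short White switch** $\{a,b\}$. The two cells of a node $\beta$ form a **long White switch** $\{u,w\}$. We call $g \in \{b,u\}$ the **guard** of the switch and $h \in \{a,w\}$ its **output**. The other cells of the fork containing a guard are its **backing**.

The **gap** $j$ consists of $z_j$ and $r_{j+1}$, and it may **hold** one White switch. A short switch is held by the gap of the cell $z$ listed between $a$ and $b$. For a long switch, the gaps of the first two cells $z$ after $u$ are its **first** and **second gap**. It is initially held by its first gap. No gap is assigned to two switches, and the stage of a guard always precedes the rung of the gap holding it.

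Every cell other than the $r_j$ and $z_j$ is in exactly one switch, so the number of cells is even.

**Inlets.** An **inlet** is a path from a supply node to a wire node whose interior nodes are auxiliary and are not of type $\tau$ or $\beta$. The inlets that reach $D$ through the cell $x$ of END are the **final inlets**.

Every other inlet belongs to a block. If it starts with a cell $p$, it belongs to the reading block with input $p$. Otherwise it belongs to the block of its first cell. All inlets of a block end before its cell $z$.

## 4 Regular Play

In **regular play**, the players go through the blocks and gaps from left to right. White claims the rung of a block. In each Black switch, Black picks a cell and White claims the other. Black then claims $z$. In a White switch, White picks a cell and Black claims the other. She does this for a long switch when play reaches its second gap.

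A bit of the upper stack is 1 if its cell $p$ is Black. A bit of the lower stack is 1 if its cell $w$ is Black. The gadgets pass these bits on in two ways:

- If an input or a writer is Black, Black must avoid the adjacent cell $y$, $y'$ or $q$, since he would complete an inlet. So he has to claim the other cell of that switch.
- White makes an output Black by claiming its guard. This creates a cut unless the backing is Black.

If the last bit is 1, Black has to claim the cell $x$ of END. This joins $s$ to $D$, and the wire joins $D$ to $t$.

The proofs below do not assume regular play. They start from the pairings in Table 2.

| Player | Piece | Pairs |
|---|---|---|
| Black | plain block | $\{r,z\}$ |
| | simple block | $\{c,z\}$, $\{o,r\}$ |
| | double block | $\{y,z\}$, $\{e,y'\}$, $\{x,r\}$ |
| | White switch | the switch itself |
| White | gap without a switch | $\{z,r\}$ |
| | gap with a switch | $\{g,r\}$, $\{h,z\}$ |
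| | Black switch | the switch itself |

Table 2: The initial pairings. White claims $r_1$ first and leaves $z_n$ unpaired.

The next lemma shows that Black's local pieces fit together.

**Lemma 3.**

> Suppose that all cells are claimed and the following hold.
> 1. If both cells of a White switch are Black, then it is short and the cell $z$ of its gap is Black.
> 2. Every Black inlet either has a cut after its last node, or is the rung of a PUSH block in which $p$ and $q$ are White.
>
> Then there is no Black path from $s$ to $t$.

**Proof.** Suppose there is one. By condition 1, it avoids all nodes $\beta$, and any visit to a node $\tau$ can be rerouted through the corresponding cell $z$. Take a shortest Black path that avoids both kinds of nodes. The cell $x$ of END is adjacent to $s$, so it can only be the first cell of this path.

Call a wire node **late** if no cut comes after it. Let $W$ be the first late node on the path, and let $V$ be the last supply or wire node before $W$.

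If $V$ were a wire node, the path would cross the last cut using only auxiliary nodes. By Table 1, every remaining route of this kind stays between two consecutive wire nodes and contains cells of their stage that join them. This is impossible at a cut.

So the part from $V$ to $W$ is an inlet. By condition 2, it is the rung of a PUSH block in which $p$ and $q$ are White, and $V$ is the node $\sigma'$ of that block.

Let $\Sigma$ consist of $\sigma'$ and all supply nodes created before $\sigma'$ is retired. Since $p$ and $q$ are White, a Black path can leave $\Sigma$ only through cells of this block or later ones. Through auxiliary nodes, these lead only back to $\Sigma$, to $W$, or to later wire nodes. Our path enters $\Sigma$ from $s \notin \Sigma$ before visiting any late node, a contradiction. □

## 5 Irregular Play

We now give complete strategies for both players. A block or gap is **untouched** if all its cells are empty, including those of its switches.

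**Lemma 4.**

> If Black wins the program, then he wins the associated network.

**Proof.** Fix a winning strategy for the program, given as a function of White's earlier choices. Black starts with the pairing of Table 2.

He **splices** if he pairs two cells $z$ with each other. The **first phase** ends when White claims a cell $z$ or Black splices. In either case, the final position contains a cut.

Black answers by his current pairing, with one exception. If, in the first phase, White claims a cell other than $z$ in an untouched block that is not plain, he uses the following rules.

**(B1)** White claims $c$ or $o$ in a simple block. Black claims $r$ and pairs the other cell of the switch with $z$.

**(B2)** White claims a switch cell in a double block. Black claims $r$.

- If White claimed $y$ or $e$, he pairs the other one with $z$, and pairs $x$ with $y'$.
- If White claimed $x$ or $y'$, the other one becomes a **substitute rung**. From now on, he treats it, $y$, $e$ and $z$ as an untouched simple reading block with $(c,o) = (y,e)$, paired as in Table 2.

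**(B3)** White claims the rung. Black has two standard answers.

- To say **yes**, he claims the partner of the rung, which is $o$ in a simple block and $x$ in a double block. A cell $x$ claimed in this way is **armed**.
- To say **no** in a simple block, he claims $c$ and pairs $\{o,z\}$. In a double block, he claims $y'$ and pairs $\{e,z\}$ and $\{y,x\}$.

His answer depends on the block.

*(a) A reading block with input $p$.* He says yes if $p$ is Black, and no if $p$ is White. If $p$ is empty, let $z^*$ be the cell $z$ of its block. He claims the partner of the rung and pairs $\{y,p\}$ and $\{z^*,z\}$. If the block of $p$ is untouched, he also pairs its $q$ with its $r$.

*(b) A PUSH block.* Let $z^*$ be the cell $z$ of the preceding block. He takes the first option that applies.

- If $z^*$ is empty, he claims its partner and pairs $\{z^*,z\}$ and $\{p,q\}$.
- If some writer is an armed $x$ or a Black $a$, he says yes.
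- If there is an empty writer $a$, he claims its partner $b$ and pairs $\{a,q\}$ and $\{p,z\}$.
- Otherwise, he says no.

*(c) The first block of BLACK.* If the cell $p$ of some earlier WHITE gadget is empty, let $z^*$ be the cell $z$ of its block. He claims the partner of $z^*$ and pairs $\{z^*,z\}$ and $\{e,x\}$.

Otherwise, he takes each earlier WHITE choice to be the upper stack exactly if its $p$ is Black. He says yes if his strategy now chooses the upper stack, and no otherwise.

The rules maintain three invariants during the first phase. The first two show that the rules can be carried out.

1. Every claimed $z$ is Black, and every empty $z$ is paired within its block.
2. If a cell $p$ is empty, then its block is untouched or $\{p,z\}$ is a pair.
3. Suppose Black claims the cell $z$ of a block that contains a cell $x$. Then $x$ is armed, or $x$ ends up White, or the block is double and both $y$ and $e$ end up White.

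We now check the conditions of Lemma 3. Condition 1 holds because Black breaks up a White switch only in the third option of (b), where $z^*$ is already Black.

For condition 2, suppose a Black inlet has no cut after it. First assume that it belongs to a block. The cell $z$ of that block is Black, and the block is not the earlier one of a splice. The block is not plain, because there $\{r,z\}$ is a pair.

*Case 1: The block is simple and is not a PUSH block.* The inlet contains $r$ and one of $c,o$, or it contains the input $p$ and $y$.

- Under the initial pairing, after (B1), or after a yes, $c$ is White and $r,o$ are not both Black.
- After a no, $r$ is White, and so is the input if there is one.
- After a splice, $r$ is White, and $\{y,p\}$ is a pair if there is an input.

Each possibility is a contradiction.

*Case 2: The block is double.* We may assume that the inlet contains $y$ or $e$. This is automatic in COPY. In END, an inlet that ends in $U_0$ can be extended across the fork, which is not a cut.

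- Under the initial pairing or after a yes, $y$ is White. So $e$ is Black and $y'$ is White. The inlet must then contain both $r$ and $x$, which are not both Black.
- After the first part of (B2), both $y$ and $e$ are White.
- After the second part of (B2), the inlet contains the substitute rung, or it contains $p$ and $y$. So Case 1 applies.
- After a no, $r$, $p$ and $e$ are White, and every inlet contains one of them.
- After a splice, $r$ is White, and every inlet avoiding $r$ contains one of the pairs $\{y,p\}$ and $\{e,y'\}$.

Again, each possibility is a contradiction.

*Case 3: The block is a PUSH block.* The inlet is the rung, or it contains $q$ and a writer.

- Under the initial pairing, after (B1), or after a yes, $q$ is White and $r,p$ are not both Black. This leaves only the exception allowed in Lemma 3.
- After a splice, $r$ is White. The inlet ends before $z^*$, so a cut follows it.
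- After the last two options of (b), $r$ is White, and a writer $a$ is White or paired with $q$. A writer $x$ is not armed. By invariant 3, it lies on no Black inlet.

*Case 4: The inlet is final.* Then there is no cut at all. Hence the first phase lasted for the whole game, and every $z$ is Black.

Run the program, reading White's choices from the cells $p$ as in (c) and letting Black follow his strategy. We claim that a bit is 1 whenever its cell $p$ or $w$ is Black. This follows by induction along the program from these facts:

- A cell $p$ is Black only after a yes. At that moment, some writer was an armed $x$, or a Black $a$ whose guard $b$ was White.
- In a reading block, $x$ is armed or $e$ is Black only if the input is Black.
- In BLACK, $x$ is armed only if Black's strategy chose the upper stack. The cell $e$ is Black only if it chose the lower stack.
- A White guard has a Black backing, since there is no cut. A Black $w$ has a White guard, and so does a Black $a$ in AND.
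- If the cell $w$ created by a WHITE gadget is Black, then $b$ is Black. The PUSH block of that gadget therefore did not get a yes, and the choice was the lower stack.

The cell $x$ of END is Black and the fork of END is not a cut, so $x$ is armed by invariant 3. Thus the input of END is Black and the last bit is 1. This contradicts the choice of Black's strategy.

Lemma 3 now shows that Black wins. □

**Lemma 5.**

> If White wins the program, then she wins the associated network.

**Proof.** Fix a winning strategy for the program, given as a function of Black's earlier choices. White claims $r_1$ and starts with the pairing of Table 2. As explained in Section 1, we may assume that Black claims $z_n$ last.

She **splices** if she pairs two rungs with each other. The **first phase** ends when Black claims a rung or White splices. In either case, the final position contains a Black rung.

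White answers by her current pairing, except when one of the following rules applies in the first phase. In them, $z$ and $r$ are the cells of the gap in which Black has just played, and this gap was untouched before his move.

**(W1)** Black claims $g$ or $h$. White claims $z$ and pairs the other cell of the switch with $r$.

**(W2)** Black claims $z$ in the first gap of a long switch. White moves the switch to its second gap, and pairs that gap as in Table 2. Let $r^*$ be the rung preceding $z$. She takes the first option that applies.

- If $r^*$ is empty, she claims its partner and pairs $\{r^*,r\}$.
- If the backing of $u$ contains an empty cell $e$, she claims the partner of $e$ and pairs $\{e,r\}$.
- Otherwise, she claims $r$.

**(W3)** Black claims $z$ in the second gap of a long switch whose first gap is untouched. White claims $u$ and pairs the rungs of the two gaps.

**(W4)** Black claims $z$ in a gap that holds a switch, and (W2) does not apply. To say **yes**, White claims $g$ and pairs $\{h,r\}$. To say **no**, she claims $h$ and keeps the pair $\{g,r\}$.

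*(a) A short switch with backing $w$.* She says yes if $w$ is Black, and no if $w$ is White. If $w$ is empty, let $r^*$ be the rung of the gap holding it. She claims $a$ and pairs $\{b,w\}$ and $\{r^*,r\}$. If the gap of $r^*$ is untouched, she also pairs its $u$ with its $z$.

*(b) The short switch of WHITE.* If the cell $w$ created by some earlier BLACK gadget is empty, let $r^*$ be the rung of the gap holding it. She claims the partner of $r^*$ and pairs $\{r^*,r\}$ and $\{a,b\}$.

Otherwise, she takes each earlier BLACK choice to be the lower stack exactly if its $w$ is Black. She says yes if her strategy now chooses the upper stack, and no otherwise.

*(c) A long switch in its second gap.* She says no if some cell in the backing of $u$ is White, and yes otherwise.

The rules maintain three invariants during the first phase.

1. Every claimed rung is White, and all cells of its gap are claimed.
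2. If a cell $w$ is empty, then the gap holding it is untouched or $\{w,r\}$ is a pair.
3. While the first gap of a long switch is untouched, so is its second gap.

Hence the rules can be carried out. Invariant 1 and (W2) also show that whenever (c) is applied, each backing cell is either claimed or is a cell $e$ paired with the rung of the first gap.

Consider the final position. White breaks up a Black switch only in (W2). It is then not a PUSH switch, and the rung of its block is already White. So every supply node is joined to $s$ by a Black path, and every Black rung lies on a Black inlet.

If there is a Black rung, take the last one, and let $W$ be the end of a Black inlet through it. Otherwise, let $W = D$.

*Claim: Every wire node from $W$ on is joined to $t$ by a Black path.*

We use induction backwards from $t$. Consider a stage after $W$. If it is $z_n$, it is Black. If it is the fork of END, it is a pair. Any other stage is the cell $z$ of a gap, or contains the guard held by a gap. For the fork $\{b,u\}$ of WHITE, we use the guard $u$.

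The rung of this gap is White. It is not the earlier rung of a splice, because one of the two rungs of a splice is Black.

First suppose the stage is a fork. If the guard is Black or was paired with the rung, the fork is not a cut. Otherwise, White either said yes or formed the pair $\{b,w\}$ in (a). After a yes, every backing cell is Black or was paired with a rung after this stage, and that rung is White. So the fork is never a cut.

Now suppose the stage is a White cell $z$. The gap then holds a switch. Under the initial pairing or after (W1), one cell of the switch is Black because $z$ is White, and the other is Black because $r$ is White. These two cells lead through $\tau$ or $\beta$ to a wire node after $z$.

The wire node before $z$ is adjacent to one of these two cells, unless this is a second gap. In that case, the cell $z$ of the first gap is Black and leads back to a neighbour of $u$. This proves the claim.

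If there is a Black rung, the claim shows that White wins. Otherwise, every wire node is joined to $t$, so White wins if any inlet is Black. Suppose that no inlet is Black.

The first phase then lasted for the whole game, and every cell that was paired with a rung is Black. Run the program, reading Black's choices from the cells $w$ as in (b) and letting White follow her strategy. We claim that the cell $p$ or $w$ of every bit with value 1 is Black. This follows by induction along the program from these facts:

- If a writer is Black, then $q$ is White, since otherwise there is a Black inlet. So $p$ is Black.
- If the input of a reading block other than END is Black, then $y$ and $y'$ (if present) are White for the same reason. So its cells $x$ and $e$, as far as present, are Black.
- The output of a White switch is Black unless White said no. Outside the short switch of WHITE, she said no only when a backing cell was White.
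- In WHITE, the cell $a$ is Black if her strategy chose the upper stack. If it chose the lower stack, then $b$ is Black, and so is $w$.
- If the cell $w$ created by a BLACK gadget is White, then $e$ is White, and so the writer $x$ is Black.

The last bit is 1, so the input of END is Black. As there is no Black inlet, $y$ is White. Then $e$ is Black, $y'$ is White and $x$ is Black. But now $x$ is a Black final inlet, a contradiction. □

## 6 PSPACE-completeness

It remains to put the network on the board. As in [2], the nodes become groups of Black hexagons.

**Lemma 6.**

> From an associated network, we can compute in polynomial time a position of Rex with White to move that has the same winner. It can be chosen so that nobody has lost yet and the numbers of Black and White hexagons are consistent with alternating play.

**Proof.** We identify the hexagons with the points of a square grid in which one family of diagonals is added. Black owns the left and right sides.

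By [10], every simple planar graph with $N$ vertices has a straight-line drawing on an $O(N) \times O(N)$ grid. It can be computed in polynomial time, with the ends of a prescribed edge as the leftmost and rightmost vertices. Apply this after temporarily adding the edge $st$.

Scale the drawing by a polynomial factor. We can then surround the vertices by disjoint discs of polynomial radius that meet only their incident edges, such that distinct edges are at distance at least 10 outside the discs.

Trace each edge by a path of Black hexagons. In the disc of a node, let these paths merge. In the disc of a cell, leave the centre empty. Reroute the at most three paths, without touching each other, to pairwise non-adjacent neighbours of the centre. Join $s$ to the left side and $t$ to the right side by horizontal Black paths, and colour everything else White.

The empty hexagons are now the cells. However they are coloured, Black's sides are connected exactly if the network has a Black path from $s$ to $t$.

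Black has not lost yet, since $z_n$ is empty. White has not lost yet, since colouring all cells Black would connect Black's sides.

Finally, place the drawing in the top third of a larger board, extending the two horizontal paths. Keep the row below it White, and also the middle column below that row. Any other hexagons in the lower part can be made Black without affecting the game. With a board size of suitable parity, this gives the required numbers of Black and White hexagons. □

**Theorem 7.**

> Determining the winner of a position of Reverse Hex is a PSPACE-complete decision problem.

**Proof.** A game lasts at most as many moves as there are empty hexagons, so a depth-first search finds the winner in polynomial space.

Given a stack program, its associated network has linear size. By Lemmas 4 and 5, it has the same winner as the program. Lemmas 2 and 6 turn it into an equivalent position of Rex in polynomial time. By Lemma 1, the problem is PSPACE-hard. □

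## 7 Conclusion

We have shown that Reverse Hex is PSPACE-complete, like Hex itself. The reduction uses no forcing threats. Instead, each player keeps a pairing of the empty cells, and changes a few of its pairs in response to the opponent's first move in each gadget.

Our positions grow in both directions, because the number of open nodes grows with the two stacks. How difficult is Rex on boards of bounded height?

## References

[1] F. Koepke. Solving Maker-Breaker games on 5-uniform hypergraphs is PSPACE-complete. arXiv preprint, 2025.

[2] S. Reisch. Hex ist PSPACE-vollständig. *Acta Informatica* 15 (1981), 167–191.

[3] J. Lagarias and D. Sleator. Who wins misère Hex? In *The Mathemagician and Pied Puzzler*, A K Peters, 1999.

[4] R. B. Hayward, B. Toft and P. Henderson. How to play Reverse Hex. *Discrete Mathematics* 312 (2012), 148–156.

[5] J. Hockaday. The combinatorial game theory of Reverse Hex. arXiv:2604.22204, 2026.

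[6] V. Gledel and N. Oijid. Avoidance games are PSPACE-complete. In *Proceedings of STACS*, 2023.

[7] D. Gale. The game of Hex and the Brouwer fixed-point theorem. *American Mathematical Monthly* 86 (1979), 818–827.

[8] L. J. Stockmeyer and A. R. Meyer. Word problems requiring exponential time. In *Proceedings of STOC*, 1973.

[9] R. A. Hearn and E. D. Demaine. *Games, Puzzles, and Computation*. A K Peters, 2009.

[10] H. de Fraysseix, J. Pach and R. Pollack. How to draw a planar graph on a grid. *Combinatorica* 10 (1990), 41–51.
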